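\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\Db}{\overline D}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{center}
{\LARGE Stochastic Allen--Cahn equations with dynamic\\[2mm]
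boundary conditions and arbitrary singular potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the stochastic Allen--Cahn equation with a stochastic dynamic boundary condition. The singular parts of the bulk and surface potentials are arbitrary convex functions whose domains share an interior point. We prove well-posedness in every dimension, with or without surface diffusion, for Lipschitz multiplicative noise. No growth, symmetry or compatibility condition is needed, and logarithmic and obstacle potentials are included, in which case the solution may carry reflection measures. For noises with locally bounded variance (Lipschitz in space if there is no surface diffusion) we find the necessary and sufficient condition on the potentials for these measures to vanish. On the boundary it involves the square root of the bulk potential. We also prove strong convergence as the surface diffusion vanishes, with the optimal rate for regular data.
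\\[2mm]
{\bf AMS Subject Classification:} 35K61, 35K86, 35R60, 60H15.\\[1mm]
{\bf Key words and phrases:} Allen--Cahn equation, dynamic boundary conditions, singular potentials, reflection measures, boundary layer.
\end{abstract}

\section{Introduction}

The Allen--Cahn equation describes the relaxation of an order parameter $x$ in a container $D\subset\R^N$. When the material interacts with the wall $\Gamma=\partial D$, the free energy has a surface part,
\[
\int_D\Big(\frac12|\nabla x|^2+F(x)\Big)+\int_\Gamma\Big(\frac\eps2|\nabla_\Gamma y|^2+F_\Gamma(y)\Big),\qquad y=x|_\Gamma,\quad\eps\ge0,
\]
and its gradient flow has a dynamic boundary condition. Write $F'=\beta+\pi$ and $F_\Gamma'=\beta_\Gamma+\pi_\Gamma$, where $\beta=\partial j$ and $\beta_\Gamma=\partial j_\Gamma$ are maximal monotone graphs and $\pi,\pi_\Gamma$ are Lipschitz. Adding thermal noise, one obtains
\begin{equation}\label{sys}
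\begin{aligned}
dx-\Delta x\,dt+\beta(x)\,dt+\pi(x)\,dt&\ni B(t,x)\,dW&&\text{in }(0,T)\times D,\\
dy+\dn x\,dt-\eps\Delta_\Gamma y\,dt+\beta_\Gamma(y)\,dt+\pi_\Gamma(y)\,dt&\ni B_\Gamma(t,y)\,dW^\Gamma&&\text{on }(0,T)\times\Gamma.
\end{aligned}
\end{equation}

Orrieri and Scarpa \cite[Thm.~2.3]{OS} proved that \eqref{sys} is well-posed, building on \cite{Ba,MS}. Their theorem, which to our knowledge is the most general one for this system, has three restrictions:
\begin{itemize}
\item both graphs are defined on all of $\R$;
\item each potential has comparable growth at $+\infty$ and $-\infty$;
\item $j$ and $j_\Gamma$ control each other, or one controls the other and obeys a growth bound tied to Sobolev embeddings.
\end{itemize}
The first excludes the logarithmic and double-obstacle potentials. The authors remark that it does not seem optimal, although their approach needs it.

Graphs with bounded domain have been treated in other settings. For the deterministic system, Calatroni and Colli \cite{CC} assume that $\beta_\Gamma$ dominates $\beta$. For the deterministic Cahn--Hilliard equation, Miranville and Zelik \cite{MZ} showed that a singular bulk potential can destroy the boundary condition, and that this does not happen if $j$ blows up at the pure phases. Under standard boundary conditions, the stochastic Allen--Cahn equation was solved in \cite{BBBLV,Be} for noises that vanish at the pure phases. Noises that do not vanish there lead to reflection measures: see \cite{HP,NP,Za} in dimension one, and \cite{DMZ,DMZ2,DYZ,DL,STVZ} for obstacle problems in higher dimension. The abstract theory of monotone inclusions \cite{Ra,GT} provides generalized solutions, without describing the reaction term pointwise.

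In this paper we remove all three restrictions. Theorem~\ref{T1} gives well-posedness of \eqref{sys} for any two graphs whose domains share an interior point, for all the noises allowed in \cite{OS}. The reaction consists of an integrable selection of the graphs and of reflection measures acting at the ends of their domains. For everywhere defined graphs there are no such measures, and we obtain the theorem of \cite{OS} without the other two restrictions.

Theorem~\ref{T2} determines when the reflection measures vanish, so that \eqref{sys} holds as written. In the bulk, $\beta$ must be non-integrable at the ends of its domain, as the example of Bessel processes suggests. On the wall, the function that must be non-integrable is
\[
|\beta_\Gamma|+\sqrt j .
\]
Thus the bulk potential alone can keep the boundary noise from causing reflection. If $\beta_\Gamma=0$ and $\beta(r)\sim(1-r)^{-\alpha}$, this happens exactly for $\alpha\ge3$. The heuristic reason is a thin layer near the wall in which $x''\approx\beta(x)$, so that $|\dn x|\approx\sqrt{2j(y)}$. The criterion is exact for noises with locally bounded variance if $\eps>0$. If $\eps=0$ we also assume that the noise is Lipschitz in space. We can drop this assumption for power-like graphs, but we do not know whether it can be dropped in general.

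Finally, Theorem~\ref{T3} concerns the limit $\eps\searrow0$, which \cite[Thm.~2.4]{OS} treats for additive noise, with weak convergence in the energy space. We prove strong convergence for multiplicative noise and arbitrary graphs, with the optimal rate for regular data.

The strategy is as follows. Barrier functions show that the Yosida approximations converge strongly. The minimality of the reflection is encoded in It\^o's formula, in the spirit of the entropy formulation of Du and Liu \cite{DL}. For uniqueness we truncate the two solutions, as is done for renormalized solutions \cite{BM}, and multiply them through a finite-rank averaging operator of the type used in \cite{Ca}. Only bounded functions are averaged, which is why no relation between the potentials is needed. The boundary layer is controlled by an energy estimate with a singular weight, based on Hardy's inequality as in \cite{Kr}. The necessity of the criterion comes from a short-time bound on the time spent near a barrier.

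Section~2 contains the setting and the results, and Section~3 proves well-posedness. Section~4 treats $\eps\searrow0$, and Section~5 proves the criterion. The averaging operators are built in the Appendix.

\section{Notation, setting and main results}

\subsection{Notation}

Let $D\subset\R^N$, $N\ge2$, be a smooth bounded domain, and let $\rho$ be the distance to $\Gamma$. Let $m$ be the sum of Lebesgue measure on $D$ and surface measure on $\Gamma$. We regard a pair $u=(x,y)$ as one function on $\Db$. We set $\cH=L^2(\Db,m)$, with norm $\|\cdot\|$, and write $(v,w)=\int vw\,dm$ whenever $vw$ is integrable. The symbol $\iint$ denotes integration over $(0,T)\times\Db$ against $dt\,dm$, and a subscript restricts the domain.

The space $\cV_0$ consists of the pairs with $x\in H^1(D)$ and $y=x|_\Gamma$. For $\eps>0$, the space $\cV_\eps$ consists of those with $y\in H^1(\Gamma)$ in addition. Let $|\nabla u|^2_\eps$ equal $|\nabla x|^2$ on $D$ and $\eps|\nabla_\Gamma y|^2$ on $\Gamma$. The Dirichlet form $\cE_\eps(u,u)=\int|\nabla u|_\eps^2\,dm$ is associated with the operator
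\[
\cC_\eps u=(-\Delta x,\ \dn x-\eps\Delta_\Gamma y).
\]
We give $\cV_\eps$ the norm $(\|u\|^2+\cE_\eps(u,u))^{1/2}$. The function $\psi\ge0$ solves $-\Delta\psi=1$ in $D$ and $\psi=0$ on $\Gamma$.

We work on a filtered probability space satisfying the usual conditions. For a process $u$ we put
\[
\tn u_{\eps,t}^2=\E\sup_{[0,t]}\|u\|^2+\E\int_0^t\cE_\eps(u,u),\qquad\tn u_\eps=\tn u_{\eps,T}.
\]
Let $\cW$ be a cylindrical Wiener process on a separable Hilbert space $\mathcal U$ with orthonormal basis $(e_k)$. For a Hilbert--Schmidt operator $G\in\mathcal L_2(\mathcal U,\cH)$, its norm is $\|G\|$, and $|G|^2=\sum_k|Ge_k|^2\in L^1(m)$ is its pointwise variance. The symbol $\lesssim$ means inequality up to a constant.

\subsection{Assumptions}

{\bf Assumptions on the potentials.} The graphs $\beta,\beta_\Gamma$ are maximal monotone and their domains share an interior point. The functions $\pi,\pi_\Gamma$ are Lipschitz. After translating, and moving constants into $\pi$ and $\pi_\Gamma$, we may suppose that this point is $0$, that $0\in\beta(0)\cap\beta_\Gamma(0)$, and that $j(0)=0$. We write $\beta^\circ$ for the minimal section of $\beta$, and set
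\[
[a,b]=\overline{\dom\beta},\qquad[a_\Gamma,b_\Gamma]=\overline{\dom\beta}\cap\overline{\dom\beta_\Gamma}.
\]
The endpoints may be infinite. The intersection appears because a constraint on $x$ is inherited by its trace.

Let $(\gamma,\cP,\sa,\sbb)$ stand for $(\beta,\pi,a,b)$ on $D$ and for $(\beta_\Gamma,\pi_\Gamma,a_\Gamma,b_\Gamma)$ on $\Gamma$. The admissible states form the closed convex set $\cK=\{v\in\cH:\sa\le v\le\sbb\}$.

\medskip\noindent{\bf Assumptions on the noise.} The map $\cB:\Omega\times[0,T]\times\cH\to\mathcal L_2(\mathcal U,\cH)$ is progressively measurable. It is Lipschitz and of linear growth in the last variable, uniformly in the others. This includes the case $\cB=\operatorname{diag}(B,B_\Gamma)$ of \cite{OS}. The following two conditions are used only where stated. The second implies the first.
\begin{itemize}
\item[(N1)] $|\cB(v)|^2\lesssim1+|v|^2$ a.e.\ on $\Db$, for all $v\in\cH$.
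\item[(N2)] $(\cB(v)e_k)(z)=\sigma_k(\omega,t,z,v(z))$, where $\sigma=(\sigma_k)$ satisfies $|\sigma(z,r)|_{\ell^2}\lesssim1+|r|$ and
\[
|\sigma(z,r)-\sigma(z',r')|_{\ell^2}\lesssim(1+|r|)|z-z'|+|r-r'|
\]
whenever $z,z'$ are both in $D$ or both in $\Gamma$.
\end{itemize}

\noindent{\bf Assumption on the initial datum.} $u_0\in L^2(\Omega,\mathcal F_0;\cH)$ takes values in $\cK$.

\subsection{Formulation of the problem and main results}

System \eqref{sys} reads
\begin{equation}\label{prob}
du+\cC_\eps u\,dt+\gamma(u)\,dt+\cP(u)\,dt\ni\cB(u)\,d\cW,\qquad u(0)=u_0.
\end{equation}

\begin{defin}\label{def}
A solution of \eqref{prob} is a quadruple $(u,\xi,\eta^+,\eta^-)$ with the following properties.
\begin{itemize}
\item[(i)] The process $u$ is adapted and $\cK$-valued, has weakly continuous paths in $\cH$, and satisfies $u(0)=u_0$ and $\tn u_\eps<\infty$.
\item[(ii)] The process $\xi$ is predictable, $\xi\in\gamma(u)$ a.e., and $\E\iint|\xi|(1+|u|)<\infty$.
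\item[(iii)] $\eta^\pm$ are nonnegative adapted random measures on $[0,T]\times\Db$, with integrable total mass, which charge no time slice. The measure $\eta^+$ vanishes on $\{\sbb=+\infty\}$, and $\eta^-$ vanishes on $\{\sa=-\infty\}$.
\item[(iv)] Put $f=-\cP(u)$ and $G=\cB(u)$. For every $S\in C^2(\R)$ with $S',S''$ bounded and every Lipschitz function $\varphi$ on $\Db$, almost surely for all $t$,
\begin{multline}\label{chain}
(S(u(t)),\varphi)+\int_0^t\cE_\eps(u,S'(u)\varphi)+\int_0^t(\xi-f,S'(u)\varphi)
+\int_{[0,t]\times\Db}\varphi\,\big(S'(\sbb)\,d\eta^+-S'(\sa)\,d\eta^-\big)\\
=(S(u_0),\varphi)+\frac12\int_0^t(S''(u)|G|^2,\varphi)+\int_0^t(S'(u)\varphi,G\,d\cW).
\end{multline}
\end{itemize}
The solution is called strong if $\eta^+=\eta^-=0$.
\end{defin}

For $S(r)=r$, identity \eqref{chain} is the weak form of \eqref{prob} with reaction $\xi+\eta^+-\eta^-$. For general $S$ it is It\^o's formula, with $u$ replaced by $\sbb$ against $\eta^+$ and by $\sa$ against $\eta^-$. It therefore says that the reflection acts only at the barriers; Remark~\ref{contact} confirms this in terms of local averages. If $\eta^\pm=0$, Lemma~\ref{A2} shows that the case $S(r)=r$ implies all the others. Since $\xi x=j(x)+j^*(\xi)$, and likewise on $\Gamma$, strong solutions are exactly those of \cite[Def.~2.1]{OS}.

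\begin{thm}\label{T1}
For every $\eps\ge0$, problem \eqref{prob} has a solution. The process $u$ and the total reaction $\xi\,dt\,dm+\eta^+-\eta^-$ are unique, and $u$ has continuous paths in $\cH$. Two solutions satisfy
\[
\tn{u_1-u_2}_\eps\le C\|u_1(0)-u_2(0)\|_{L^2(\Omega;\cH)},
\]
where $C$ depends only on $T$ and on the Lipschitz constants of $\cP$ and $\cB$. If $\dom\beta=\dom\beta_\Gamma=\R$, the solution is strong.
\end{thm}

\begin{thm}\label{T2}
Consider the conditions
\begin{gather}
\int_0^b(1+|\beta|)=\int_a^0(1+|\beta|)=\infty,\tag{C$_D$}\label{CD}\\
\int_0^{b_\Gamma}\big(1+|\beta_\Gamma|+\sqrt j\,\big)=\int_{a_\Gamma}^0\big(1+|\beta_\Gamma|+\sqrt j\,\big)=\infty.\tag{C$_\Gamma$}\label{CG}
\end{gather}
\begin{itemize}
\item[(a)] Suppose that both hold. Assume {\rm(N1)} if $\eps>0$, and {\rm(N2)} if $\eps=0$. Then the solution is strong for every $u_0$.
\item[(b)] Suppose that one fails. Let $\Lambda=D$ if \eqref{CD} fails, and $\Lambda=\Gamma$ otherwise. There is a deterministic $u_0$ such that, for every $\eps\ge0$ and $\sigma\ne0$, the problem with additive noise $\sigma1_\Lambda\,dW$, $W$ a real Brownian motion, has no strong solution.
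\end{itemize}
\end{thm}

The logarithmic and double-obstacle graphs violate \eqref{CD}, so the measures in Theorem~\ref{T1} cannot be avoided. For the graphs
\begin{equation}\label{powers}
\beta(r)=r(1-r^2)^{-\alpha},\qquad\beta_\Gamma(r)=r(1-r^2)^{-\alpha_\Gamma},\qquad\alpha,\alpha_\Gamma>0,
\end{equation}
the criterion reads: $\alpha\ge3$ or $\min\{\alpha,\alpha_\Gamma\}\ge1$.

\begin{thm}\label{T3}
Let $u^\eps=(x^\eps,y^\eps)$ be the solution for the parameter $\eps$. As $\eps\searrow0$,
\[
\tn{u^\eps-u^0}_0\to0,\qquad\eps\,\E\iint_\Gamma|\nabla_\Gamma y^\eps|^2\to0.
\]
If {\rm(N2)} holds and $u_0\in L^2(\Omega;\cV_1)$, then $\tn{u^\eps-u^0}_0\lesssim\eps$. This order cannot be improved.
\end{thm}

\section{Well-posedness}

We first consider
\begin{equation}\label{add}
du+\cC_\eps u\,dt+\gamma(u)\,dt\ni f\,dt+G\,d\cW,\qquad u(0)=u_0,
\end{equation}
where $f$ and $G$ are given progressively measurable processes, square integrable on $\Omega\times(0,T)$ with values in $\cH$ and $\mathcal L_2(\mathcal U,\cH)$. Solutions are defined as in Definition~\ref{def}. A solution of \eqref{prob} solves \eqref{add} with the \emph{frozen data} $f=-\cP(u)$, $G=\cB(u)$.

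\subsection{The approximated problem}

For $\lambda\in(0,1)$, let $\gamma_\lambda$ be the Yosida approximation of $\beta$ on $D$, and of $\beta_\Gamma+\partial I_{[a,b]}$ on $\Gamma$. By the variational theory \cite{KR}, the equation
\begin{equation}\label{app}
du_\lambda+\cC_\eps u_\lambda\,dt+\gamma_\lambda(u_\lambda)\,dt=f\,dt+G\,d\cW,\qquad u_\lambda(0)=u_0,
\end{equation}
has a unique solution $u_\lambda=(x_\lambda,y_\lambda)$, with continuous paths in $\cH$. Put $\xi_\lambda=\gamma_\lambda(u_\lambda)$, and extend $u_\lambda$ by zero to negative times.

\begin{lem}\label{est}
With constants independent of $\lambda$ and $\eps$,
\begin{gather}
\tn{u_\lambda}_\eps^2+\E\iint|\xi_\lambda|(1+|u_\lambda|)\le C,\label{e1}\\
\E\int_0^T\|u_\lambda(t)-u_\lambda(t-\tau)\|^2\,dt\le C\tau,\qquad\tau>0.\label{e2}
\end{gather}
For two sets of data, where $f_i$ may take values in $\cV_\eps^*$ and $u_{0i}$ in $\cH$,
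\begin{equation}\label{stab}
\tn{u_{1,\lambda}-u_{2,\lambda}}^2_{\eps,t}\le C\,\E\Big[\|u_{01}-u_{02}\|^2+\int_0^t\big(\|f_1-f_2\|_{\cV_\eps^*}^2+\|G_1-G_2\|^2\big)\Big].
\end{equation}
\end{lem}

\begin{proof}
Estimates \eqref{e1} and \eqref{stab} follow from It\^o's formula for the squared norm, monotonicity, and the Burkholder--Davis--Gundy and Gronwall inequalities. For \eqref{e1} we also use $|\xi_\lambda|\lesssim1+\xi_\lambda u_\lambda$, which holds because $\gamma$ is bounded near $0$.

For \eqref{e2}, apply It\^o's formula to $\|u_\lambda-u_\lambda(t)\|^2$ on $[t,t+\tau]$. Convexity gives $\gamma_\lambda(r')(r-r')\le\gamma_\lambda(r)r$. Hence $\E\|u_\lambda(t+\tau)-u_\lambda(t)\|^2$ is at most
\[
C\tau\,\E\Big[\cE_\eps(u_\lambda(t),u_\lambda(t))+(\xi_\lambda(t),u_\lambda(t))+\sup_{[0,T]}\|u_\lambda\|^2\Big]+\E\int_t^{t+\tau}\big(\|f\|^2+\|G\|^2\big).
\]
Integrate in $t$ and use \eqref{e1}. The times in $(0,\tau)$ contribute at most $C\tau$ to \eqref{e2}.
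\end{proof}

\begin{lem}\label{conv}
As $\lambda\searrow0$, $u_\lambda$ converges in the norm $\tn\cdot_\eps$ to a continuous $\cK$-valued process $u$. The convergence is uniform for $\eps$ in bounded sets.
\end{lem}

\begin{proof}
The set $C^\infty(\Db)\cap\cK$ is dense in $\cK$. To see this, approximate $x$ by a compactly supported function, approximate $y$ by a smooth function, and extend the latter into a thin collar with a cut-off. By \eqref{stab} we may therefore assume that $u_0$ takes finitely many values in $C^\infty(\Db)\cap\cK$ and that $f$ is bounded. We may also assume that $G$ is elementary, taking finitely many values of finite rank with range in $C^\infty(\Db)$. Then $Z=\int_0^\cdot G\,d\cW$ has continuous paths in $C^2(\Db)$.

Fix $\omega$ and $\kappa>0$. Choose $Z_\kappa\in C^1([0,T];C^2(\Db))$ with $Z_\kappa(0)=0$ and $|Z-Z_\kappa|\le\kappa$. The function $v=u_\lambda-Z+Z_\kappa$ satisfies $|v-u_\lambda|\le\kappa$ and
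\[
|\partial_tv+\cC_\eps v+\gamma_\lambda(u_\lambda)|\le K,
\]
with $K$ independent of $\lambda$ and of bounded $\eps$. Testing with $(v-\bar v)_+$ shows that $v\le\bar v$ whenever $\bar v$ is smooth, $\bar v(0)\ge u_0$, and $\partial_t\bar v+\cC_\eps\bar v+\gamma_\lambda(\bar v-\kappa)\ge K$. Since $\gamma_\lambda(r)\ge(r-\sbb)_+/\lambda$ for $r\ge0$, we may take
\[
\bar v=\|u_0\|_\infty+\kappa+Kt,\qquad\bar v=b+\kappa+\lambda K,\qquad\bar v=b_\Gamma+\kappa+K'\psi+\lambda K''.
\]
The last two choices are used when $b$, respectively $b_\Gamma$, is finite. Here $K'\ge K$ is so large that $u_0\le b_\Gamma+K'\psi$, and $K''=K+K'\|\dn\psi\|_\infty$. Lower bounds are obtained in the same way.

Since $\kappa$ is arbitrary, $u_\lambda$ is uniformly bounded and its distance to $[\sa,\sbb]$ tends to zero uniformly. The resolvents of the graphs converge locally uniformly to the projection onto $[\sa,\sbb]$. Thus $\|\lambda\xi_\lambda\|_\infty\to0$ almost surely, along any sequence with $\lambda\to0$ and $\eps$ bounded. The first barrier, with $Z_\kappa=0$ and $\kappa=\|Z\|_\infty$, gives
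\[
\|\lambda\xi_\lambda\|_\infty\le\|u_\lambda\|_\infty\lesssim1+\sup_t\|Z(t)\|_{C^2}.
\]
So $\|\lambda\xi_\lambda\|_\infty\to0$ in $L^2(\Omega)$ as well.

As the data are bounded, It\^o's formula for $\|u_\lambda\|^2$ bounds $\iint|\xi_\lambda|$ in $L^2(\Omega)$. Monotonicity gives $(\xi_\lambda-\xi_\mu)(u_\lambda-u_\mu)\ge(\xi_\lambda-\xi_\mu)(\lambda\xi_\lambda-\mu\xi_\mu)$. Therefore
\[
\tn{u_\lambda-u_\mu}_\eps^2\lesssim\E\Big[\big(\|\lambda\xi_\lambda\|_\infty+\|\mu\xi_\mu\|_\infty\big)\iint\big(|\xi_\lambda|+|\xi_\mu|\big)\Big]\to0.
\]
The limit takes values in $\cK$ because $\operatorname{dist}(u_\lambda,[\sa,\sbb])\le\lambda|\xi_\lambda|$.
\end{proof}

\subsection{The limit problem}

We show that the limit $u$ of Lemma~\ref{conv} solves \eqref{add}.

\medskip\noindent{\bf The selection $\xi$.} Let $T_n$ be the truncation to an increasing sequence of compact intervals that contain $0$ and exhaust $(\sa,\sbb)$. For fixed $n$, $\gamma_\lambda(T_nu_\lambda)$ is bounded. Along a subsequence, $u_\lambda\to u$ a.e.\ and $\gamma_\lambda(T_nu_\lambda)$ converges weakly$^*$ to a predictable $\xi^n\in\gamma(T_nu)$, for every $n$.

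The sequence $\xi^n$ increases where $u>0$ and decreases where $u<0$. It is eventually constant where $\sa<u<\sbb$. By \eqref{e1}, $\E\iint|\xi^n|(1+|u|)\le C$. Since the graphs are closed, $\xi=\lim\xi^n$ satisfies (ii).

\medskip\noindent{\bf The measures.} Let $g\in C^1(\R)$ be bounded with bounded derivative, and let $S'=g$. By Lemma~\ref{A2}, $u_\lambda$ satisfies \eqref{chain} with $\xi_\lambda$ in place of $\xi$ and with no measures. By Lemma~\ref{conv}, every term other than $\int_0^t(g(u_\lambda)\xi_\lambda,\varphi)$ converges in $L^1(\Omega)$, uniformly in $t$. Hence this term converges too.

Take a subsequence that converges almost surely for a countable dense set of functions $\varphi$. By \eqref{e1} and Fatou's lemma, the limit is given by an adapted random signed measure $\nu_g$ that charges no time slice. The defect $\mu_g=\nu_g-g(u)\xi\,dt\,dm$ is linear in $g$, and
\begin{equation}\label{defect}
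\E|\mu_g|([0,T]\times\Db)\lesssim\sup_r\frac{|g(r)|}{1+|r|}.
\end{equation}
It has the following properties.
\begin{itemize}
\item If $g$ has compact support in $(a_\Gamma,b_\Gamma)$, then $\mu_g=0$. If $g$ has compact support in $(a,b)$, then $\mu_g=0$ on $D$. Indeed, in these cases we may replace $\xi_\lambda$ by $\gamma_\lambda(T_nu_\lambda)$ for large $n$.
\item If $g\ge0$ vanishes on $(-\infty,0]$, then $\mu_g\ge0$, since $g(u_\lambda)\xi_\lambda\ge g(u_\lambda)\gamma_\lambda(T_nu_\lambda)$. Likewise $\mu_g\le0$ if $g\ge0$ vanishes on $[0,\infty)$.
\item If $g=0$ on $[a,b]$, then $\mu_g=0$. Indeed, with $S(0)=0$ all the other terms in the limit identity vanish.
\item If $g=0$ on $[a_\Gamma,b_\Gamma]$, then $\mu_g=0$ on $\Gamma$. To see this, take $S(0)=0$ and the test function $\varphi\,(1-\rho/\kappa)_+$, and let $\kappa\to0$. The surface integrals vanish. The bulk integrals tend to zero by dominated convergence, except for the one containing the gradient of the cut-off. That one is at most $C\iint_{0<\rho<\kappa}|g(x)/\rho|\,|\nabla x|$, which tends to zero by Hardy's inequality, as $g(x)\in H^1_0(D)$.
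\end{itemize}
We combine these facts with \eqref{defect} and approximation. It follows that $\mu_g=0$ on $D$ whenever $g$ vanishes at the finite points among $a,b$. Similarly $\mu_g=0$ on $\Gamma$ whenever $g$ vanishes at the finite points among $a_\Gamma,b_\Gamma$.

Choose $\delta>0$ with $[-\delta,\delta]\subset(a_\Gamma,b_\Gamma)$, and a smooth nondecreasing $g_+$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Put $g_-(r)=g_+(-r)$, $\eta^+=\mu_{g_+}$ and $\eta^-=-\mu_{g_-}$. These measures satisfy (iii). By linearity, $\mu_g=g(\sbb)\eta^+-g(\sa)\eta^-$ both on $D$ and on $\Gamma$. This is (iv).

\subsection{Continuous dependence on the data}

\begin{prop}\label{uniq}
Any two solutions of \eqref{add}, with data $(u_{0i},f_i,G_i)$, satisfy
\[
\tn{u_1-u_2}^2_{\eps,t}\le C(T)\,\E\Big[\|u_{01}-u_{02}\|^2+\int_0^t\big(\|f_1-f_2\|^2+\|G_1-G_2\|^2\big)\Big].
\]
\end{prop}

\begin{proof}
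Let $S_1$ be smooth and odd, with $0\le S_1'\le1$, $S_1'=1$ on $[-1,1]$, and $S_1'=0$ outside $[-2,2]$. Put $S_n(r)=nS_1(r/n)$, where $n$ exceeds the moduli of all finite barriers. Set
\[
U_i=S_n(u_i),\quad H_i=S_n'(u_i)G_i,\quad F_i=S_n'(u_i)(\xi_i-f_i)+S_n''(u_i)\big(|\nabla u_i|^2_\eps-\tfrac12|G_i|^2\big).
\]
Then $F_i$ is integrable, and \eqref{chain} becomes
\[
d(U_i,\varphi)+\cE_\eps(U_i,\varphi)\,dt+(F_i,\varphi)\,dt+\int_{\Db}\varphi\,d(\eta_i^+-\eta_i^-)=(\varphi,H_i\,d\cW).
\]
Let $R=R_\delta$ be the operator of Lemma~\ref{A1}. The quantity $(U_1,RU_2)$ is a finite sum of products of continuous real semimartingales. The product rule gives
\begin{multline*}
(U_1,RU_2)\Big|_0^t+\sum_{i\ne l}\Big[\int_0^t\big(\cE_\eps(U_i,RU_l)+(F_i,RU_l)\big)+\int_{[0,t]\times\Db}RU_l\,d(\eta_i^+-\eta_i^-)\Big]\\
=\int_0^t\sum_k(H_1e_k,RH_2e_k)+\sum_{i\ne l}\int_0^t(RU_l,H_i\,d\cW).
\end{multline*}
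We have $U_l(t)\in\cK$ for all $t$, and $|U_l|\le2n$. Lemma~\ref{A1} therefore gives
\begin{equation}\label{almost}
\sa-Cn\delta\le RU_l\le\sbb+Cn\delta\qquad\text{everywhere on }[0,T]\times\Db.
\end{equation}
As $\delta\to0$, $RU_l\to U_l$ boundedly in measure and weakly in $\cV_\eps$. Writing $\Pi_i=\int_{[0,t]\times\Db}(\sbb\,d\eta_i^+-\sa\,d\eta_i^-)$, we obtain
\begin{multline}\label{cross}
(U_1,U_2)\Big|_0^t+\sum_{i\ne l}\Big[\int_0^t\big(\cE_\eps(U_i,U_l)+(F_i,U_l)\big)+\Pi_i\Big]\\
\ge\int_0^t\sum_k(H_1e_k,H_2e_k)+\sum_{i\ne l}\int_0^t(U_l,H_i\,d\cW).
\end{multline}
If the two solutions coincide, \eqref{cross} holds with equality: it is then \eqref{chain} with $S=S_n^2$ and $\varphi=1$. Add these equalities for $u_1$ and for $u_2$, and subtract twice \eqref{cross}. The terms $\Pi_i$ cancel, and $U=U_1-U_2$ satisfies
\[
\|U\|^2\Big|_0^t+2\int_0^t\big(\cE_\eps(U,U)+(F_1-F_2,U)\big)\le\int_0^t\|H_1-H_2\|^2+2\int_0^t(U,(H_1-H_2)\,d\cW).
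\]
Now $(\xi_1-\xi_2)U\ge0$, $|U|\le4n$, and $|S_n''|\lesssim n^{-1}1_{\{|r|>n\}}$. Hence
\[
(F_1-F_2)U\ge-\big(S_n'(u_1)f_1-S_n'(u_2)f_2\big)U-C\sum_i1_{\{|u_i|>n\}}\big(|\xi_iu_i|+|\nabla u_i|_\eps^2+|G_i|^2\big).
\]
The last sum tends to zero in $L^1$ as $n\to\infty$. So $w=u_1-u_2$ satisfies, almost surely for all $t$,
\[
\|w\|^2\Big|_0^t+2\int_0^t\cE_\eps(w,w)\le\int_0^t\big(2(f_1-f_2,w)+\|G_1-G_2\|^2\big)+2\int_0^t(w,(G_1-G_2)\,d\cW).
\]
The Burkholder--Davis--Gundy and Young inequalities conclude the proof.
\end{proof}

\begin{rmk}\label{contact}
For $u_1=u_2$ there is equality in \eqref{cross}. Together with \eqref{almost}, this shows that
\[
\int|\sbb-R_\delta S_n(u)|\,d\eta^++\int|R_\delta S_n(u)-\sa|\,d\eta^-\to0
\]
in probability as $\delta\to0$. If $\dom\beta$ is bounded, then $S_n(u)=u$. In that case the local averages of $u$ converge to $\sbb$ in $L^1(\eta^+)$ and to $\sa$ in $L^1(\eta^-)$.
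\end{rmk}

\subsection{Well-posedness with multiplicative noise}

Given $v$, let $\Phi(v)$ be the solution of \eqref{add} with $f=-\cP(v)$ and $G=\cB(v)$. By Proposition~\ref{uniq},
\[
\tn{\Phi(v_1)-\Phi(v_2)}^2_{\eps,t}\lesssim\int_0^t\tn{v_1-v_2}^2_{\eps,t'}\,dt'.
\]
So a power of $\Phi$ is a contraction on the continuous adapted processes of finite norm, and its fixed point solves \eqref{prob}. Proposition~\ref{uniq} and Gronwall's lemma give uniqueness of $u$ and the Lipschitz estimate. The total reaction is determined by \eqref{chain} with $S(r)=r$. If both graphs are everywhere defined, then $\eta^\pm=0$ by (iii). This proves Theorem~\ref{T1}. \qed

\medskip
By uniqueness, every solution of \eqref{prob} is the limit of the solutions of \eqref{app} with its frozen data.

\section{The asymptotic behaviour as $\eps\searrow0$}

The next lemma is also used in Section~5. A deterministic estimate of tangential derivatives of this kind appears in \cite{MZ}.

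\begin{lem}\label{tang}
Let $\eps=0$ and assume {\rm(N2)}. Then $u(t)\in L^2(\Omega;\cV_1)$ for almost every $t$. If $u_0\in L^2(\Omega;\cV_1)$, the approximations with frozen data are such that $y_\lambda$ is bounded in $L^2(\Omega\times(0,T);H^{3/2}(\Gamma))$.
\end{lem}

\begin{proof}
Take a smooth vector field $X$ on $\Gamma$. Extend it to a collar, independently of $\rho$ in normal coordinates, and multiply it by a cut-off function of $\rho$. Its flow $\Phi_h$ preserves $\rho$, and the bulk and surface Jacobians of $\Phi_h$ agree on $\Gamma$. Thus the Jacobian with respect to $m$ is a smooth function on $\Db$, equal to $1+O(h)$ in $C^1$.

A change of variables now shows that $u_\lambda\circ\Phi_h$ solves \eqref{app} with data $u_0\circ\Phi_h$, $f\circ\Phi_h+e_h$ and $G\circ\Phi_h$, where $\|e_h\|_{\cV_0^*}\lesssim|h|\,\|u_\lambda\|_{\cV_0}$. Write $\delta_hv=v\circ\Phi_h-v$. By (N2),
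\[
\|\delta_hf\|+\|\delta_hG\|\lesssim\|\delta_hu\|+|h|(1+\|u\|).
\]
The trace inequality gives, for $0<\kappa\le1$,
\begin{equation}\label{interp}
\|\delta_hv\|^2\le\kappa\,\cE_0(\delta_hv,\delta_hv)+C\kappa^{-1}h^2\|v\|^2_{\cV_0}.
\end{equation}
Let $\vartheta(t)=t^2$, or $\vartheta=1$ if $u_0\in L^2(\Omega;\cV_1)$. In both cases $\vartheta(0)\E\|\delta_hu_0\|^2\lesssim h^2$. It\^o's formula for $\vartheta\|\delta_hu_\lambda\|^2$ and monotonicity give
\[
\E\iint_D\vartheta|\nabla\delta_hx_\lambda|^2\lesssim h^2+\E\int_0^T\sqrt\vartheta\,\big(\|\delta_hu_\lambda\|^2+\|\delta_hu\|^2\big).
\]
Using \eqref{interp} with $\kappa$ a small multiple of $\sqrt\vartheta$, we get
\[
\E\iint_D\vartheta|\nabla\delta_hx_\lambda|^2\le\frac12\,\E\iint_D\vartheta|\nabla\delta_hx|^2+Ch^2.
\]
Letting $\lambda\to0$ bounds the right side by $Ch^2$. Hence $\sqrt\vartheta\,Xx$ and $\sqrt\vartheta\,Xx_\lambda$ are bounded in $L^2(\Omega\times(0,T);H^1(D))$. Take traces, for finitely many fields that span the tangent spaces of $\Gamma$.
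\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $f,G$ be the frozen data of $u^0$. Let $\tilde u^\eps$ and $\tilde u_\lambda^\eps$ solve \eqref{add} and \eqref{app} with these data, so that $\tilde u^0=u^0$. Proposition~\ref{uniq} and Gronwall's lemma give
\[
\tn{u^\eps-\tilde u^\eps}_\eps\lesssim\tn{\tilde u^\eps-u^0}_0.
\]
It therefore suffices to prove the convergence statements for $\tilde u^\eps$.

The resolvent $J_\delta=(I+\delta\cC_0)^{-1}$ maps $\cH$ continuously into $\cV_1$, by \cite[Lem.~A.1]{OS}. The process $v=J_\delta\tilde u^0_\lambda$ solves \eqref{app} for the parameter $\eps$, with data
\[
J_\delta u_0,\qquad J_\delta\big(f-\gamma_\lambda(\tilde u_\lambda^0)\big)+\gamma_\lambda(v)-(0,\eps\Delta_\Gamma v),\qquad J_\delta G.
\]
The term with $\Delta_\Gamma$ has $\cV_\eps^*$-norm at most $\sqrt\eps\,\|\nabla_\Gamma v\|_{L^2(\Gamma)}$. For fixed $\lambda$, the remaining data converge to $u_0,f,G$ as $\delta\to0$. Choose first $\lambda$ and then $\delta$ small. By \eqref{stab} and the uniformity in Lemma~\ref{conv}, the quantity
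\[
\tn{v-u^0}_0+\limsup_{\eps\to0}\tn{\tilde u^\eps-v}_\eps
\]
is then as small as we like. Since $v\in L^2(\Omega\times(0,T);\cV_1)$ does not depend on $\eps$, both limits follow.

Under the additional hypotheses, $\tilde u_\lambda^0$ itself solves \eqref{app} for the parameter $\eps$, with forcing $f-(0,\eps\Delta_\Gamma\tilde y_\lambda^0)$. By Lemma~\ref{tang}, the extra term is $O(\eps)$ in $L^2(\Omega\times(0,T);\cV_0^*)$. So \eqref{stab} gives $\tn{\tilde u_\lambda^\eps-\tilde u_\lambda^0}_\eps\lesssim\eps$, and we let $\lambda\to0$.

For optimality, take $\gamma,\cP,\cB$ equal to zero. Let $u_0$ be an eigenfunction of $\cC_0$, with eigenvalue $\mu$ and $\nabla_\Gamma y_0\ne0$. It is smooth, and testing with it gives
\[
\eps^{-1}(u^\eps(t)-u^0(t),u_0)=\int_0^te^{-\mu(t-t')}\int_\Gamma y^\eps\Delta_\Gamma y_0\ \longrightarrow\ -te^{-\mu t}\int_\Gamma|\nabla_\Gamma y_0|^2\ne0.\qedhere
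\]
\end{proof}

\section{Strong solutions}

This section proves Theorem~\ref{T2}. By the symmetry $u\mapsto-u$, it is enough to consider the upper barriers. Near $\Gamma$ we use normal coordinates $(\zeta,\rho)$, and we extend functions on $\Gamma$ independently of $\rho$.

\subsection{The boundary layer}

Assume the hypotheses on the noise in Theorem~\ref{T2}(a). For almost every $t_0$ we have $u(t_0)\in L^2(\Omega;\cV_1)$; when $\eps=0$ this is Lemma~\ref{tang}. The measures charge no time slice. Restarting at such times $t_0\searrow0$, we may therefore assume that $u_0\in L^2(\Omega;\cV_1)$. Then, by \eqref{e1} or Lemma~\ref{tang}, the approximations with frozen data satisfy
\begin{equation}\label{H1}
\E\iint_\Gamma|\nabla_\Gamma y_\lambda|^2\le C.
\end{equation}

\begin{lem}\label{layer}
For small $\ell>0$,
\begin{equation}\label{up}
\E\iint_{0<\rho<\ell}(x-y_+)_+^2\le C\ell^{11/4}.
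\end{equation}
If $b<\infty$ and $0<r<b$, then, with $C$ independent of $r$,
\begin{equation}\label{low}
\E\iint_{0<\rho<\ell}\big(y\wedge r-2\sqrt{j(r)}\,\rho-x\big)_+^2\le C\ell^{11/4}.
\end{equation}
\end{lem}

\begin{proof}
We prove both bounds for $u_\lambda$, uniformly in $\lambda$, in a collar $\{\rho<2\rho_0\}$.

\emph{Extension of the boundary values.} Fix a probability density $\chi\in C_c^\infty(0,1)$, and define the adapted process
\[
Y(t,\zeta,\rho)=\int_0^1\chi(\tau)\,y_\lambda(t-\rho^2\tau,\zeta)\,d\tau.
\]
The derivatives $\rho^2\partial_tY$ and $\rho\,\partial_\rho Y$ are integrals of $y_\lambda(t-\rho^2\tau)-y_\lambda(t)$ against fixed smooth kernels. By \eqref{e2} and \eqref{H1}, for each fixed $\rho$,
\begin{equation}\label{ext}
\rho^{-1}\|Y-y_\lambda\|+\rho\|\partial_tY\|+\|\nabla Y\|\le C,
\end{equation}
where the norms are those of $L^2(\Omega\times(0,T)\times\Gamma)$.

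\emph{Comparison functions.} For \eqref{up}, put $\Xi=Y_+$ and $q=x_\lambda-\Xi$. Where $q>0$ we have $\xi_\lambda\ge0$.

For \eqref{low}, let $j_\lambda$ be the Moreau regularization of $j$, and $\beta_\lambda=j_\lambda'$. Let $\phi(\rho)$ solve
\[
\phi'=2\sqrt{j_\lambda(r-\phi)},\qquad\phi(0)=0.
\]
The function $\sqrt{j_\lambda}$ is Lipschitz and vanishes at $0$. So $0\le\phi\le r$, $\phi\le2\sqrt{j(r)}\,\rho$, and $\phi''=-2\beta_\lambda(r-\phi)$. By concavity, $\phi'\le b/\rho$. Since $j_\lambda\le b\beta_\lambda$ on $[0,b]$,
\[
\Delta\phi=\phi''+\phi'\Delta\rho\le-\beta_\lambda(r-\phi)+C.
\]
Put $\Xi=Y\wedge r$ and $q=\Xi-\phi-x_\lambda$. Where $q>0$ we have $\xi_\lambda\le\beta_\lambda(r-\phi)$.

In both cases $v=q_+$ has zero trace on $\Gamma$, and in the open collar
\[
dq-\Delta q\,dt=\big(F\mp(\partial_t\Xi-\Delta\Xi)\big)\,dt\pm G\,d\cW,\qquad F\le C+|f|\ \text{ on }\{q>0\}.
\]

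\emph{Weighted estimate.} For small $\kappa>0$, let $w=(\rho+\kappa)^{-3/4}$ for $\rho\le\rho_0$, smoothly cut off in $\rho_0<\rho<2\rho_0$. It\^o's formula for $\frac12\int_Dwv^2$ gives
\begin{multline}\label{weighted}
\E\iint_D\nabla v\cdot\nabla(wv)\le\frac12\E\int_Dwx_0^2\\
+\E\iint_D\Big[(C+|f|+|\partial_t\Xi|)\,wv+|\nabla\Xi|\,|\nabla(wv)|+\frac12w|G|^2\Big].
\end{multline}
To justify this, apply Lemma~\ref{A2} with a weight that also vanishes near $\Gamma$, and approximate $r_+^2/2$. The extra cut-off is then removed by Hardy's inequality, since $v$ has zero trace.

The region $\rho>\rho_0$ contributes a bounded amount to \eqref{weighted}. So do the initial and noise terms, by (N1) and the inequality $\int_D\rho^{-3/4}x^2\lesssim\|x\|^2_{H^1(D)}$. Put $A^2=\E\iint_{0<\rho<\rho_0}w|\nabla v|^2$. On each normal segment we have the Hardy inequalities
\[
\int_0^{\rho_0}\frac{wv^2}{(\rho+\kappa)^2}\le\Big(\frac87\Big)^2\int_0^{\rho_0}w|\partial_\rho v|^2,\qquad
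\int_0^{\rho_0}\frac{wv^2}{\rho^2}\le4\int_0^{\rho_0}w|\partial_\rho v|^2.
\]
The second holds because $w$ is nonincreasing.

We have $|w'|=\frac34w/(\rho+\kappa)$, and the volume element is $(1+O(\rho_0))\,d\zeta\,d\rho$. By the first inequality, the region $\rho<\rho_0$ contributes at least $(\frac17-O(\rho_0))A^2$ to the left side of \eqref{weighted}. By the second inequality and \eqref{ext}, the remaining terms on the right are at most $CA$, because $\rho^{-3/4}$ is integrable. For $\rho_0$ small we conclude that $A\le C$.

Letting $\kappa\to0$ gives $\E\iint_{0<\rho<\rho_0}\rho^{-11/4}v^2\le C$. Finally, by \eqref{ext}, replacing $Y$ by $y_\lambda$ costs at most $C\ell^3$.
\end{proof}

\subsection{Sufficiency of the criterion}

Define
\[
M_D(s)=\E\iint_D1_{\{x>b-s\}},\qquad M_\Gamma(s)=\E\iint_\Gamma1_{\{y>b_\Gamma-s\}}.
\]
Let $c$ be a finite upper barrier and let $s>0$ be small. Take a convex function $S_s$ with $S_s=0$ on $(-\infty,c-s]$, $S_s'=1$ on $[c,\infty)$, and $S_s''\lesssim1/s$. Let $\varphi\ge0$ be constant on $\Gamma$, and zero there if $c\ne b_\Gamma$. From \eqref{chain} and (N1), since $S_s'(u)\xi\ge0$,
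\begin{multline}\label{level}
\E\int\varphi\,d\eta^++\E\iint_D\varphi S_s''(x)|\nabla x|^2\\
\le\E(S_s(u_0),\varphi)-\E\iint_D\nabla S_s(x)\cdot\nabla\varphi+\E\iint_{u>c-s}\varphi\Big(|f|+\frac Cs\Big).
\end{multline}

\medskip\noindent{\bf The bulk.} Let $b<\infty$, $c=b$ and $\varphi\in C_c^\infty(D)$. Then \eqref{level} gives $\E\int\varphi\,d\eta^+\lesssim s+M_D(s)/s$. If $\eta^+$ does not vanish on $D$, it follows that $M_D(s)\gtrsim s$ for all small $s$. Now $\xi$ is integrable, and $\xi\ge\beta^\circ(b-s)$ where $x>b-s$. The layer-cake formula gives $\int_0^b\beta<\infty$, contrary to \eqref{CD}.

\medskip\noindent{\bf The wall: occupation near the barrier.} Let $c=b_\Gamma<\infty$, and take $\varphi=(1-\rho/\kappa)_+^2$ with $\kappa=s^{3/2}$. Since $\dn\varphi\ge0$,
\[
-\int_D\nabla S_s(x)\cdot\nabla\varphi\le C\kappa^{-2}\int_{0<\rho<\kappa}S_s(x).
\]
Distinguishing the cases $y>c-2s$ and $y\le c-2s$, we find in the collar
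\[
S_s(x)+s1_{\{x>c-s\}}\lesssim s1_{\{y>c-2s\}}+s^{-1}(x-y_+)_+^2.
\]
By \eqref{up}, and since $1/s\le s/\kappa^2$, the bulk terms on the right of \eqref{level} are bounded by a multiple of
\[
s\kappa^{-1}M_\Gamma(2s)+s^{-1}\kappa^{3/4}+o(1)=s^{-1/2}M_\Gamma(2s)+o(1).
\]
Hence $\E\,\eta^+([0,T]\times\Gamma)\lesssim M_\Gamma(2s)/s+o(1)$.

Suppose that $\eta^+$ does not vanish on $\Gamma$. Then
\begin{equation}\label{occ}
M_\Gamma(s)\gtrsim s\qquad\text{for all small }s.
\end{equation}
As in the bulk, this gives $\int_0^{b_\Gamma}\beta_\Gamma<\infty$. To contradict \eqref{CG}, it remains to show that $\int_0^{b_\Gamma}\sqrt j<\infty$. This is clear if $b_\Gamma<b$, so assume $b_\Gamma=b$.

\medskip\noindent{\bf The wall: the term $\sqrt j$.} We begin with a rough bound. Since $\E\iint_{0<\rho<\ell}|x-y|^2\lesssim\ell^2$, Chebyshev's inequality and \eqref{occ} give $M_D(2s)\ge c_1\ell s-C\ell^2s^{-2}$, with $c_1>0$. Taking $\ell$ a small multiple of $s^3$ yields $M_D(2s)\gtrsim s^4$. As $\xi$ is integrable, $\beta^\circ(b-s)\lesssim s^{-4}$, and so
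\begin{equation}\label{poly}
j(b-s)\lesssim s^{-3}.
\end{equation}
For $k\ge k_0$, with $k_0$ large, put
\[
s_k=2^{-k},\quad j_k=j(b-s_k),\quad\beta_k=\beta^\circ(b-4s_k),\quad\ell_k=\frac{s_k}{s_k^{-3/4}+2\sqrt{j_k}}.
\]
Apply \eqref{low} with $r=b-s_k$ and $\ell=\ell_k$. At points where $y>b-s_k$ and $x\le b-4s_k$, the integrand is at least $s_k^2$. Since $\ell_k^{7/4}\le s_k^{49/16}=o(s_k^3)$ and $\ell_k$ decreases,
\[
M_D(4s_k)\ge c_1\ell_ks_k-C\ell_k^{11/4}s_k^{-2}\gtrsim s_k\ell_k\ge\frac12\sum_{i\ge k}s_i\ell_i.
\]
With the convention $\beta_{k_0-1}=0$, we deduce
\begin{equation}\label{sum}
\sum_i\beta_is_i\ell_i\lesssim\sum_k(\beta_k-\beta_{k-1})M_D(4s_k)\le\E\iint_D|\xi|<\infty.
\end{equation}

Let $P_n=\sum_{k=k_0}^ns_k^2/\ell_k=\sum_{k=k_0}^n(s_k^{1/4}+2s_k\sqrt{j_k})$. From $j_k-j_{k-1}\le s_k\beta_{k+2}$ we get $\sqrt{j_k}\le C+\sum_{i\le k}(s_i\beta_{i+2})^{1/2}$. Exchange the sums, and use the Cauchy--Schwarz inequality with \eqref{sum}:
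\[
P_n\lesssim1+\sum_{i\le n+2}(s_i^3\beta_i)^{1/2}\le1+\Big(\sum_i\beta_is_i\ell_i\Big)^{1/2}P_{n+2}^{1/2}\lesssim1+P_{n+2}^{1/2}.
\]
If $P_n$ were unbounded, we would have $P_{n+2}\ge P_n^{3/2}$ for large $n$, and hence doubly exponential growth. But $P_n\lesssim2^{n/2}$ by \eqref{poly}. So $\sum_ks_k\sqrt{j_k}<\infty$, which gives $\int_0^b\sqrt j<\infty$. This proves Theorem~\ref{T2}(a). \qed

\begin{rmk}
For the graphs \eqref{powers}, (N1) is enough also when $\eps=0$. Use \eqref{level} with $\varphi=1$; it does not depend on Lemma~\ref{layer}. It suffices to show that $M_D(s)+M_\Gamma(s)=o(s)$ along $s=2^{-k}$. If $\alpha,\alpha_\Gamma\ge1$, this follows from the integrability of $\xi$.

If $\alpha\ge3$, the same integrability gives $M_D(s)=o(s^3)$. Choose $S_s''\gtrsim1/s$ on $[1-\frac34s,1-\frac12s]$. Apply the trace inequality $W^{1,1}(D)\to L^1(\Gamma)$ to a function of $x$ that rises linearly from $0$ to $1$ on this interval. With \eqref{level} we get
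\[
M_\Gamma(s/2)\lesssim M_D(s)+s^{-1}M_D(s)^{1/2}\big(M_\Gamma(s)+s^2\big)^{1/2}.
\]
So $p_k=2^kM_\Gamma(2^{-k})$ satisfies $p_{k+1}\le o(1)(1+\sqrt{p_k})$, and $p_k\to0$.
\end{rmk}

\subsection{Necessity of the criterion}

We prove Theorem~\ref{T2}(b), assuming as we may that $\sigma>0$. There are two cases.
\begin{itemize}
\item[(I)] $c:=b<\infty$ and $\int_0^b\beta<\infty$. Here $\Lambda=D$. Fix a nonzero $\varphi\ge0$ in $C_c^\infty(D)$, and let $\Lambda'$ be its support.
\item[(II)] \eqref{CD} holds, $c:=b_\Gamma<\infty$, and $\int_0^c(\beta_\Gamma+\sqrt j)<\infty$. Here $\Lambda=\Lambda'=\Gamma$.
\end{itemize}
Take $u_0=c1_\Lambda$, and suppose that a strong solution exists. We show that its reaction over a short time $t$ is $o(\sqrt t)$, whereas the noise requires a reaction of order $\sqrt t$.

For small $\ell$, let $\phi_\ell$ solve $\phi=\ell^2\Delta\phi$ in $D$ with $\phi=1$ on $\Gamma$. The maximum principle gives $(1-\rho/\ell)_+^2\le\phi_\ell\le1$. Hence
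\begin{equation}\label{phi}
0\le\dn\phi_\ell\le2/\ell,\qquad\int_D\phi_\ell=\ell^2\int_\Gamma\dn\phi_\ell\lesssim\ell.
\end{equation}
Being subharmonic, $\phi_\ell$ is $O(\ell)$ on compact subsets of $D$.

\medskip\noindent{\bf A good event.} Let $k(t)=e^{-t\cC_\eps}1_\Lambda$, so that $0\le k\le1$, and let $Z(t)=\sigma\int_0^tk(t-t')\,dW_{t'}$. The factorization formula \cite[Ch.~5]{DZ} gives
\[
Z(t)=C\int_0^t(t-t')^{-3/4}e^{-(t-t')\cC_\eps}\tilde Z(t')\,dt',\qquad\tilde Z(t)=\int_0^t(t-t')^{-1/4}k(t-t')\,dW_{t'}.
\]
The field $\tilde Z$ is Gaussian with bounded variance, so it belongs to every $L^p$ with $p<\infty$. Moreover $\cV_\eps\hookrightarrow L^q(m)$ for some $q>2$. By \cite[Sec.~2.4]{Da}, there is therefore $\nu>0$ with $\|e^{-t\cC_\eps}\|_{L^p\to L^\infty}\lesssim t^{-\nu/p}$ for $t\le1$ and $p\ge2$. For large $p$, H\"older's inequality gives $\|Z(t)\|_\infty\lesssim t^{1/8}\|\tilde Z\|_{L^p((0,T)\times\Db)}$.

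Fix $\delta>0$ with $-3\delta>a_\Gamma$, and with $c+3\delta<b$ if $c<b$. The event $A_t=\{\sup_{[0,t]}\|Z\|_\infty\le\delta\}$ satisfies $\Pp(A_t)\to1$ as $t\to0$.

Let $K_0$ bound $|\cP|$ on $[-3\delta,c+3\delta]$, and let $K_0t\le\delta$. On $A_t$, compare $u-Z$ with the functions $c+\delta+K_0t'$ and $-\delta-K_0t'$ of time $t'\le t$. Above the first we have $\xi\ge0$, and below the second $\xi\le0$. Lemma~\ref{A2} and Gronwall's lemma thus give
\[
-3\delta\le u\le c+3\delta\qquad\text{on }[0,t].
\]
Consequently $\xi+\cP(u)\ge-K$ there, for a constant $K\ge0$.

Put $v=c-u$ in case (I), and $v=c+K\psi-u$ in case (II). Then $v\ge0$ on $[0,t]$, on the event $A_t$. In case (II) this is the maximum principle for $\partial_tx-\Delta x\le K$ with $x(0)=0$ and $y\le c$. In both cases $v=c-u$ on $\Lambda'$.

\medskip\noindent{\bf Time spent near the barrier.} We have $(I+\ell^2\cC_\eps)\phi_\ell=(1+\ell^2\dn\phi_\ell)1_\Gamma$. By \eqref{phi},
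\[
(1+2\ell)^{-1}\phi_\ell\le(I+\ell^2\cC_\eps)^{-1}1_\Gamma\le\phi_\ell.
\]
In both cases it follows that $1-(I+\ell^2\cC_\eps)^{-1}1_\Lambda\lesssim\ell$ on $\Lambda'$. Write the resolvent as the Laplace transform of the semigroup, and take $\ell^2=\tau$. This gives $\int_0^\tau(1-k)\lesssim\tau^{3/2}$, and hence
\begin{equation}\label{clock}
\int_0^\tau k^2\ge\tau/2\qquad\text{on }\Lambda',\text{ for small }\tau.
\end{equation}

Let $t'\le t$. Apply Duhamel's formula from time $t'-\tau$, and discard the nonnegative term $e^{-\tau\cC_\eps}v(t'-\tau)$. On $A_t$, for almost every $z\in\Lambda'$ and all rational $\tau\le t'$,
\[
c-u(t',z)\ge-C\tau-\sigma\int_{t'-\tau}^{t'}k(t'-t'',z)\,dW_{t''}.
\]
As a process in $\tau$, the stochastic integral is a Brownian motion run with the clock $\int_0^\tau k(\cdot,z)^2$. By \eqref{clock}, the supremum over $\tau$ of the right side dominates the maximum on $[0,t'/2]$ of a Brownian motion with variance $\sigma^2$ and drift $-2C$. That maximum has density at most $C/\sqrt{t'}$, by its explicit law. Integrating in $t'$ and $z$, we obtain
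\begin{equation}\label{pers}
\E\Big[1_{A_t}\int_0^t\!\int_{\Lambda'}1_{\{u>c-s\}}\,dm\Big]\lesssim s\sqrt t\qquad\text{for all }s>0.
\end{equation}

\medskip\noindent{\bf The reaction is small.} By \eqref{pers} and the layer-cake formula, for each small $s_0$,
\[
\E\Big[1_{A_t}\int_0^t\!\int_{\Lambda'}\xi_+\,dm\Big]\le C(s_0)\,t+C\sqrt t\int_{c-s_0}^c\gamma.
\]
Since $\gamma$ is integrable at $c$ on $\Lambda'$, the left side is $o(\sqrt t)$.

In case (II) we need the same bound for the bulk reaction. If $c<b$, that reaction is bounded on $A_t$, and there is nothing to prove. Let $c=b$. By \eqref{CD}, $x<b$ a.e., and $\xi+\pi(x)\ge\xi/2$ where $x$ is close to $b$.

For small $s$, put $\ell^2=s/\beta^\circ(b-s/2)$. Take a convex $S$ with $S=0$ on $(-\infty,b-2s]$, and with $S'=1$ and $S\ge s/2$ on $[b-s,\infty)$. Use \eqref{chain} with the test function $1-\phi_\ell$. It vanishes on $\Gamma$, so no noise appears. Integrating by parts and using \eqref{phi},
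\[
\int_0^t\!\int_D\Big[\ell^{-2}S(x)\,\phi_\ell+\frac12S'(x)\,\xi\,(1-\phi_\ell)\Big]\le\frac2\ell\int_0^t\!\int_\Gamma S(y).
\]
Where $b-s\le x<b-s/2$, the integrand on the left is at least $\xi/2$. Also $S(y)\le2s1_{\{y>b-2s\}}$, and $s/\ell\le2\sqrt{j(b-s/4)}$. By \eqref{pers},
\[
\E\Big[1_{A_t}\int_0^t\!\int_D\xi\,1_{\{b-s\le x<b-s/2\}}\Big]\lesssim s\sqrt{j(b-s/4)}\,\sqrt t.
\]
Sum over $s=2^{-k}s_0$, $k\ge0$. This yields
\[
\E\Big[1_{A_t}\int_0^t\!\int_D\xi_+\Big]\le C(s_0)\,t+C\sqrt t\int_{b-s_0}^b\sqrt j,
\]
and the left side is again $o(\sqrt t)$.

\medskip\noindent{\bf The reaction is large.} Test the equation with $\varphi$ in case (I), and with $\varphi:=\phi_{\sqrt t}$ in case (II). On $A_t$ the solution is bounded, and $u(t)\le u_0$ on $\Lambda$. In case (II), \eqref{phi} gives $\int_D\varphi\lesssim\sqrt t$ and $\|\cC_\eps\varphi\|_{L^1(m)}\lesssim1/\sqrt t$. In both cases, therefore,
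\[
\int_0^t(\xi,\varphi)\ge\sigma(1_\Lambda,\varphi)\,W_t-C\sqrt t\qquad\text{on }A_t,
\]
where $(1_\Lambda,\varphi)>0$ does not depend on $t$. For any $C'$, the probability of $A_t\cap\{W_t\ge C'\sqrt t\}$ stays away from zero as $t\to0$. So $\E[1_{A_t}\int_0^t(\xi_+,\varphi)]\gtrsim\sqrt t$. This contradicts the preceding step and proves Theorem~\ref{T2}(b). \qed

\appendix
\section{An auxiliary result}

\begin{lem}[Averaging operators]\label{A1}
For small $\delta>0$ there is a finite partition of unity $(\theta_l)\subset C^\infty(\Db)$, with supports of diameter at most $10\delta$, such that the operator
\[
R_\delta v=\sum_l\frac{(v,\theta_l)}{(1,\theta_l)}\,\theta_l
\]
has the following properties.
\begin{itemize}
\item[(i)] It is symmetric, preserves positivity and constants, and tends to the identity strongly in $\cH$.
\item[(ii)] $R_\delta1_D\lesssim\delta$ on $\Gamma$.
\item[(iii)] It is bounded on $\cV_\eps$, uniformly in $\delta$. In particular $R_\delta v\rightharpoonup v$ in $\cV_\eps$ for $v\in\cV_\eps$.
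\end{itemize}
\end{lem}

\begin{proof}
Take maximal $\delta$-separated subsets of $\Gamma$ and of $\{\rho\ge3\delta\}$. Around each point of the first set, put a smooth bump equal to $1$ on the ball of radius $4\delta$ and supported in the ball of radius $5\delta$. For the second set use the radii $\delta$ and $2\delta$. The sum of the bumps lies between $1$ and a constant on $\Db$. Dividing by it gives the $\theta_l$, which have bounded overlap and satisfy $|\nabla\theta_l|\lesssim1/\delta$.

Each $\theta_l$ has $\int_D\theta_l\asymp\delta^N$. Either it vanishes on $\Gamma$, or $\int_\Gamma\theta_l\asymp\delta^{N-1}$. This proves (ii). The operator is a contraction on $\cH$, and $R_\delta v\to v$ uniformly for $v\in C(\Db)$. This proves (i).

For (iii), let $v=(x,y)$ and $c_l=(v,\theta_l)/(1,\theta_l)$. For $z\in\Db$, let $O_z$ be the ball of radius $C\delta$ about $z$, with $C$ large. If $z$ belongs to the supports of both $\theta_l$ and $\theta_{l'}$, the scaled Poincar\'e and trace inequalities give
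\[
|c_l-c_{l'}|^2\lesssim\delta^{2-N}\int_{D\cap O_z}|\nabla x|^2.
\]
If moreover $z\in\Gamma$, the bulk has relative weight $O(\delta)$ in both averages, and so
\[
|c_l-c_{l'}|^2\lesssim\delta^{3-N}\int_{\Gamma\cap O_z}|\nabla_\Gamma y|^2+\delta^{4-N}\int_{D\cap O_z}|\nabla x|^2.
\]
Since $\sum_l\nabla\theta_l=0$, we have $|\nabla R_\delta v(z)|\lesssim\delta^{-1}\max|c_l-c_{l'}|$ over such indices. Integrating over $D$ and over $\Gamma$ proves (iii).
\end{proof}

\begin{lem}[It\^o's formula]\label{A2}
Let $v$ be adapted, with paths weakly continuous in $\cH$ and square integrable in $\cV_\eps$. Let $F,g,G$ be progressively measurable, with paths in $L^2(0,T;\cV_\eps^*)$, $L^1(0,T;L^1(m))$ and $L^2(0,T;\mathcal L_2(\mathcal U,\cH))$ respectively. Suppose that
\[
d(v,\varphi)=\langle F,\varphi\rangle\,dt+(g,\varphi)\,dt+(\varphi,G\,d\cW)\qquad\text{for all }\varphi\in C^\infty(\Db).
\]
Then, for $S$ and $\varphi$ as in Definition~\ref{def},
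\[
d(S(v),\varphi)=\Big[\langle F,S'(v)\varphi\rangle+(g,S'(v)\varphi)+\frac12(S''(v)|G|^2,\varphi)\Big]dt+(S'(v)\varphi,G\,d\cW).
\]
\end{lem}

\begin{proof}
The process $R_\delta v$ is a finite-dimensional It\^o process. With $\varphi_\delta=R_\delta(S'(R_\delta v)\varphi)$, the classical formula gives
\[
d(S(R_\delta v),\varphi)=\Big[\langle F,\varphi_\delta\rangle+(g,\varphi_\delta)+\frac12(S''(R_\delta v)|R_\delta G|^2,\varphi)\Big]dt+(\varphi_\delta,G\,d\cW).
\]
By Lemma~\ref{A1}, $\varphi_\delta\to S'(v)\varphi$ boundedly in measure, and $\|\varphi_\delta\|_{\cV_\eps}\lesssim1+\|v\|_{\cV_\eps}$. So the convergence is also weak in $\cV_\eps$, for almost every time. Moreover $|R_\delta G|^2\to|G|^2$ in $L^1(m)$. By dominated convergence, the integrals converge in probability, uniformly in time. Finally, $S(R_\delta v(t))\to S(v(t))$ in $\cH$ for every $t$.
\end{proof}

\begin{thebibliography}{99}\small
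\bibitem{Ba} V.~Barbu, Existence for semilinear parabolic stochastic equations, \emph{Rend. Lincei Mat. Appl.} 21 (2010), 397--403.
\bibitem{BBBLV} C.~Bauzet, E.~Bonetti, G.~Bonfanti, F.~Lebon, G.~Vallet, A global existence and uniqueness result for a stochastic Allen--Cahn equation with constraint, \emph{Math. Methods Appl. Sci.} 40 (2017), 5241--5261.
\bibitem{Be} F.~Bertacco, Stochastic Allen--Cahn equation with logarithmic potential, \emph{Nonlinear Anal.} 202 (2021), 112122.
\bibitem{BM} D.~Blanchard, F.~Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 1137--1152.
\bibitem{CC} L.~Calatroni, P.~Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, \emph{Nonlinear Anal.} 79 (2013), 12--27.
\bibitem{Ca} C.~Carstensen, Quasi-interpolation and a posteriori error analysis in finite element methods, \emph{M2AN Math. Model. Numer. Anal.} 33 (1999), 1187--1202.
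\bibitem{DZ} G.~Da~Prato, J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Da} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DMZ} L.~Denis, A.~Matoussi, J.~Zhang, The obstacle problem for quasilinear stochastic PDEs: analytical approach, \emph{Ann. Probab.} 42 (2014), 865--905.
\bibitem{DMZ2} L.~Denis, A.~Matoussi, J.~Zhang, Quasilinear stochastic PDEs with two obstacles: probabilistic approach, arXiv:2012.03557.
\bibitem{DYZ} Y.~Dong, X.~Yang, J.~Zhang, The obstacle problem for quasilinear stochastic PDEs with Neumann boundary condition, arXiv:1804.09051.
\bibitem{DL} K.~Du, R.~Liu, Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation, arXiv:2404.02547.
\bibitem{GT} B.~Gess, J.~M.~T\"olle, Multi-valued, singular stochastic evolution inclusions, \emph{J. Math. Pures Appl.} 101 (2014), 789--827.
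\bibitem{HP} U.~G.~Haussmann, \'E.~Pardoux, Stochastic variational inequalities of parabolic type, \emph{Appl. Math. Optim.} 20 (1989), 163--192.
\bibitem{Kr} N.~V.~Krylov, A $W_2^n$-theory of the Dirichlet problem for SPDEs in general smooth domains, \emph{Probab. Theory Related Fields} 98 (1994), 389--421.
\bibitem{KR} N.~V.~Krylov, B.~L.~Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.
\bibitem{MS} C.~Marinelli, L.~Scarpa, A variational approach to dissipative SPDEs with singular drift, \emph{Ann. Probab.} 46 (2018), 1455--1497.
\bibitem{MZ} A.~Miranville, S.~Zelik, The Cahn--Hilliard equation with singular potentials and dynamic boundary conditions, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 275--310.
\bibitem{NP} D.~Nualart, \'E.~Pardoux, White noise driven quasilinear SPDEs with reflection, \emph{Probab. Theory Related Fields} 93 (1992), 77--89.
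\bibitem{OS} C.~Orrieri, L.~Scarpa, Singular stochastic Allen--Cahn equations with dynamic boundary conditions, \emph{J. Differential Equations} 266 (2019), 4624--4667. Numbering as in arXiv:1703.04099.
\bibitem{Ra} A.~R\u{a}\c{s}canu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, arXiv:1402.0748.
\bibitem{STVZ} N.~Sapountzoglou, Y.~Tahraoui, G.~Vallet, A.~Zimmermann, A nonlinear stochastic diffusion-convection equation with reflection, arXiv:2412.16413.
\bibitem{Za} L.~Zambotti, \emph{Random Obstacle Problems}, Lecture Notes in Math. 2181, Springer, 2017.
\end{thebibliography}

\end{document}
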